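\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Pf}{{\sc Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\vspace{.5cm}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\vol}{\mathrm{vol}}

\title{The Gromov norm on the Bloch group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Gromov norm on the Bloch group $\cB(F)$ of any subfield $F$ of $\C$. It is the largest value of the Bloch-Wigner function on the Galois conjugates of an element, divided by the volume of the regular ideal tetrahedron. For a number field this answers a question of Neumann, and the formula holds on the whole pre-Bloch group. For the other fields we show that each element differs from an algebraic one by an element of norm zero. We deduce the $\ell^1$-seminorm on $H_3(GL_n(F))$ for every $n\geq 2$. We also decide when the infimum defining the norm is attained. For the Whitehead link complement it is not.
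\end{abstract}

\section{Introduction}

The cross-ratios $z_i$ of an ideal triangulation of a hyperbolic 3-manifold $M$ define an invariant $\beta(M)=\sum [z_i]$ in the Bloch group $\cB(\C)$ (see \cite{NY}, and Section \ref{prel} for the definitions). The Bloch-Wigner function $D$ takes it to the volume of $M$. The number of tetrahedra that an element requires is measured by its Gromov norm. For a field $F\subset\C$ and an element $\alpha$ of the pre-Bloch group $\cP(F)$, this is the seminorm
$$
\nu_F(\alpha)=\inf\Big\{\sum |r_i|\ :\ \alpha=\sum r_i[z_i],\ r_i\in\Q,\ z_i\in F\Big\}.
$$
No ideal tetrahedron has larger volume than the regular one, whose volume is $v_3=1.0149\ldots$. Therefore
\begin{equation}\label{easy}
v_3\,\nu_F(\alpha)\ \geq\ \sup_{\tau:F\to\C} D(\tau\alpha),
\end{equation}
where $\tau$ runs over all field embeddings. For $\alpha=\beta(M)$, equality is a form of the theorem of Gromov and Thurston on simplicial volume \cite{T,N}. Its proof spreads a regular tetrahedron over $M$, and an arbitrary element comes with no such manifold. Neumann \cite{N} asked whether equality holds for every number field $k$ and every $\alpha\in\cB(k)$. He also asked whether the infimum is attained.

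In this paper we answer both questions, for all subfields of $\C$. Equality holds in (\ref{easy}) on $\cP(k)$ for every number field $k$ (Theorem \ref{numberfield}), and on $\cB(F)$ for every $F\subset\C$ (Theorem \ref{main}). The infimum is attained only at the rational multiples of the regular tetrahedron. To pass from number fields to $\C$ one would like to know that $\cB(\C)=\cB(\overline\Q)$, which is Bloch's rigidity conjecture. We prove this equality modulo elements of norm zero, and that is enough. It follows that the rigidity conjecture holds exactly when $\nu_\C$ is a true norm on $\cB(\C)$. We do not know whether the formula extends to the pre-Bloch group of a transcendental field.

One step of our proof resembles the work of Falbel and Wang \cite{FW} on spherical CR structures. They read their invariant in a complex of configurations of points. The value of $D$ on a CR tetrahedron is a sum of terms attached to its faces, so it vanishes once the faces cancel, and over suitable number fields Borel's theorem then shows that the invariant is torsion. Here a cancellation of face terms applies to all bounded solutions of the 5-term relation at once. Over a number field, such a solution differs from a combination of conjugates of $D$ by face terms that are invariant under an $S$-arithmetic group. When $S$ is large, the faces of any given tetrahedron cancel against themselves.

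The face terms come from bounded cohomology. The ergodic argument of Section \ref{nf} is that of Burger and Monod \cite{BM1} and Monod \cite{M2}. The resulting list of bounded solutions (Proposition \ref{solutions}) can also be extracted from the work of Monod and of Bucher and Monod on groups over global fields \cite{M2,BuM,M3}. We include a short direct proof, but do not claim that proposition as new. Those methods need a lattice in a locally compact group, which a transcendental field does not provide. There we use divisors on a curve, as in Suslin's rigidity theorem \cite{S3}, except that we multiply in the Jacobian where he divides.

The paper is organized as follows. The second section collects what we need on Bloch groups, configurations of four points and bounded cohomology. The third section treats number fields. The fourth treats arbitrary fields and the third homology of $GL_n$. In the last section we give examples, both hyperbolic and CR.

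\section{Preliminaries}\label{prel}

All fields have characteristic zero. Bloch groups and homology groups are taken with rational coefficients, and bounded cohomology with real coefficients.

\subsection{The Bloch group}

\begin{dfn}
The pre-Bloch group $\cP(F)$ is the $\Q$-vector space with generators $[z]$, $z\in F\setminus\{0,1\}$, and the 5-term relations
$$
[x]-[y]+\Big[\frac yx\Big]-\Big[\frac{1-x^{-1}}{1-y^{-1}}\Big]+\Big[\frac{1-x}{1-y}\Big]=0\qquad (x\neq y).
$$
The Bloch group $\cB(F)$ is the kernel of $\delta:\cP(F)\to\bigwedge^2(F^*\otimes\Q)$, where $\delta[z]=z\wedge(1-z)$.
\end{dfn}

We put $[0]=[1]=[\infty]=0$. By \cite[\S 1]{S1} we have $[1/z]=[1-z]=-[z]$. The next statement follows from Suslin's isomorphism $\cB(F)\cong K_3^{\rm ind}(F)\otimes\Q$.

\begin{thm}[\cite{S1,L}]\label{suslin}
(1). The map $\cB(F)\to\cB(F(t))$ is an isomorphism.\\
(2). If $E/F$ is a Galois extension, then $\cB(F)\to\cB(E)^{{\rm Gal}(E/F)}$ is an isomorphism.
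\end{thm}

The Bloch-Wigner function $D(z)=\mathrm{Im}\,\mathrm{Li}_2(z)+\arg(1-z)\log|z|$ is continuous on $\PP^1(\C)$ and defines a linear map $\cP(\C)\to\R$. It satisfies $D(\bar z)=-D(z)$ and $|D|\leq v_3$. The value $v_3$ is taken only at $\omega=e^{i\pi/3}$.

\begin{thm}[\cite{Bo}, see \cite{N}]\label{borel}
Let $k$ be a number field and $\alpha\in\cB(k)$. If $D(\tau\alpha)=0$ for all $\tau:k\to\C$, then $\alpha=0$.
\end{thm}

We define the seminorm $\nu_F$ on $\cP(F)$ as in the introduction. It does not increase under field embeddings.

\begin{dfn}
A bounded solution on $F$ is a $\Q$-linear map $f:\cP(F)\to\R$ such that $\|f\|=\sup_z|f([z])|$ is finite.
\end{dfn}

We write $f(z)$ for $f([z])$. We have $\|f\|\leq1$ if and only if $|f|\leq\nu_F$. The Hahn-Banach theorem, whose proof applies to $\Q$-vector spaces, gives
\begin{equation}\label{duality}
\nu_F(\alpha)=\max\{f(\alpha)\ :\ \|f\|\leq 1\}.
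\end{equation}

\subsection{Configurations of four points}

For points $x_0,\dots,x_3$ of $\PP^1(F)$, put $\langle x_0,x_1,x_2,x_3\rangle=[z]$ if the quadruple is equivalent to $(\infty,0,1,z)$ under $PGL_2(F)$. Put it equal to $0$ if two of the points coincide. This $\cP(F)$-valued function is alternating and invariant. It is a cocycle for the differential
$$
(dc)(x_0,\dots,x_{n+1})=\sum_i(-1)^ic(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).
$$
A bounded solution $f$ thus gives a bounded alternating invariant cocycle
$$
c_f(x_0,x_1,x_2,x_3)=f(\langle x_0,x_1,x_2,x_3\rangle),
$$
and every such cocycle arises in this way.

Falbel and Wang call a configuration symmetric when its boundary vanishes modulo the group. We use the following variant.

\begin{dfn}
Let $H\subset PGL_2(F)$ be a subgroup. A quadruple of distinct points is $H$-symmetric if, for each of its four faces, some element of $H$ exchanges two vertices of the face and fixes the third.
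\end{dfn}

\begin{lem}\label{faces}
Let $b:\PP^1(F)^3\to\R$ be alternating and $H$-invariant. Then $db$ vanishes on every $H$-symmetric quadruple.
\end{lem}
\Pf The value of $b$ on each face is equal to its own negative.
\EPf

Since $PGL_2(F)$ is transitive on triples of distinct points, every quadruple of distinct points is $H$-symmetric for a subgroup $H$ generated by four elements.

\subsection{Bounded cohomology}

Let $H$ be a countable group. An $H$-space is a standard probability space $(Y,\mu)$ on which $H$ acts preserving null sets. An invariant cocycle $c\in L^\infty(Y^{n+1})$ has a class $[c]\in H^n_b(H)$, represented by
\begin{equation}\label{poisson}
(h_0,\dots,h_n)\mapsto\int c(h_0y_0,\dots,h_ny_n)\,d\mu(y_0)\cdots d\mu(y_n).
\end{equation}
This is compatible with restriction to subgroups. If $H$ preserves $\mu$ and $n>0$, then (\ref{poisson}) is constant, so $[c]=0$. If $c$ is a bounded Borel function which is an invariant cocycle everywhere, then any probability measure may be used in (\ref{poisson}), and all give the same class.

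For $H$-spaces $Y_1,\dots,Y_m$ and integers $p_1,\dots,p_m\geq0$, put $p=(p_1,\dots,p_m)$ and
$$
C^{p}=L^\infty(Y_1^{p_1+1}\times\cdots\times Y_m^{p_m+1})^H.
$$
Let $C$ be the total complex, with differential $\sum_i(-1)^{p_1+\cdots+p_{i-1}}d_i$, where $d_i$ acts on the variables in $Y_i$. Let $e_1,\dots,e_m$ be the unit vectors. We regard an invariant cochain on $Y_i^{n+1}$ as an element of $C^{ne_i}$. This defines a chain map.

\begin{thm}[\cite{M1,Fr}]\label{resolution}
(1). Let any discrete group $H$ act on a set with amenable stabilizers. Then the bounded alternating invariant cochains on that set compute $H^*_b(H)$, isometrically.\\
(2). If $Y_1\times\cdots\times Y_m$ is an amenable $H$-space, then $C$ computes $H^*_b(H)$. A cocycle $c$ on one factor $Y_i$ represents the class $[c]$.
\end{thm}

Part (2) is an instance of the comparison of resolutions in \cite[\S 7]{M1}. Before taking invariants, the terms of $C$ are relatively injective by amenability, and integration over the first variables gives a bounded contracting homotopy.

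We also need the computation of the third continuous bounded cohomology of $PGL_2$ over local fields. It is due to Bloch for $\C$, to Burger and Monod for $\R$, and to Bucher and Monod in the remaining cases.

\begin{thm}[\cite{Bl,BM2,BuM}]\label{local}
Let $K$ be a local field and let $c\in L^\infty(\PP^1(K)^4)$ be a $PGL_2(K)$-invariant cocycle. If $K\neq\C$, then $c$ is the coboundary of a bounded invariant cochain. If $K=\C$, the same holds for $c-ac_D$ for some $a\in\R$.
\end{thm}

\section{The Gromov norm on $\cP(k)$}\label{nf}

In this section $k$ is a number field with ring of adeles $\A$, and $G=PGL_2$. For each place $v$, put $G_v=G(k_v)$ and let $K_v$ be its standard maximal compact subgroup. We give $X_v=\PP^1(k_v)$ the $K_v$-invariant probability measure. For a complex place $v$ we choose an embedding $\tau_v:k\to\C$ which induces it.

The group $\Gamma=G(k)$ is a lattice in $G(\A)$ \cite{Bo1}. The product of all the $X_v$ is the quotient of $G(\A)$ by its upper triangular subgroup, which is solvable. It is therefore an amenable $\Gamma$-space \cite[\S 4.3]{Z}.

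\begin{lem}\label{mautner}
Let $w$ be a place and let $Y$ be a product of finite powers of the spaces $X_v$, $v\neq w$. Then a $\Gamma$-invariant function $\varphi\in L^\infty(X_w^2\times Y)$ does not depend on the variables in $X_w$.
\end{lem}
\Pf Let $T_w\subset G_w$ be the diagonal subgroup, which fixes $0$ and $\infty$. For $g\in G(\A)$ and $y\in Y$ put
$$
\Phi(g,y)=\varphi(g_w0,\,g_w\infty,\,gy).
$$
As a function of $g$, this is left invariant under $\Gamma$. It is right invariant under $T_w$, because $G_w$ acts trivially on $Y$. For almost every $y$, then, $\Phi(\cdot,y)$ is a $T_w$-invariant vector in $L^2(\Gamma\backslash G(\A))$.

Suitable elements of $T_w$ contract the upper and the lower unipotent subgroups of $G_w$. By Mautner's lemma the vector is fixed by both. Together with $T_w$ they generate $G_w$, so $\Phi$ does not depend on $g_w$. The lemma follows, since the $G_w$-orbit of $(0,\infty)$ has full measure in $X_w^2$.
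\EPf

Let $S$ be a finite set of places containing the archimedean ones. Put
$$
X^S=\prod_{v\notin S}X_v,\qquad \Gamma_S=\{\gamma\in\Gamma\ :\ \gamma\in K_v\ \mbox{for all}\ v\notin S\}.
$$

\begin{lem}\label{split}
Every class in $H^3_b(\Gamma)$ has the form $\sum_{v\in S}[\varphi_v]+[\psi]$, where $\varphi_v$ and $\psi$ are bounded $\Gamma$-invariant cocycles on $X_v$ and $X^S$ respectively.
\end{lem}
\Pf Let $Y_1,\dots,Y_m$ be the spaces $X_v$, $v\in S$, together with $X^S$. By Theorem \ref{resolution} the class is represented by a cocycle $c=(c^p)$ of degree three in $C$.

If $p_i\leq1$, an element of $C^p$ does not depend on the variables in $Y_i$. For $Y_i=X_v$ this is Lemma \ref{mautner}. For $Y_i=X^S$ it follows from that lemma, applied to each $w\notin S$, and the zero-one law.

Hence $c^{3e_i}$ is a function on $Y_i^4$. The component of $dc=0$ in $C^{4e_i}$ says that it is a cocycle. We claim that $c'=c-\sum_ic^{3e_i}$ is a coboundary.

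For distinct $i,j,l$, the component $c^{e_i+e_j+e_l}$ is constant, and $c^{2e_i+e_j}$ is a function on $Y_i^3$. On a function which does not depend on its two variables in $Y_j$, the operator $d_j$ is multiplication by $1-1+1=1$. The component of $dc=0$ in $C^{2e_i+2e_j}$ therefore reads
$$
c^{2e_i+e_j}=\pm\, c^{e_i+2e_j}.
$$
The left side depends only on $Y_i$ and the right side only on $Y_j$, so both are constant. Thus $c'$ is a cocycle in the subcomplex of constants. That subcomplex is a tensor product of $m$ cochain complexes of a point, and it is exact in positive degrees.
\EPf

\begin{prop}\label{solutions}
The bounded solutions on $k$ are the functions
$$
f=\sum_{v\ {\rm complex}}a_v\,D\circ\tau_v,\qquad a_v\in\R.
$$
Moreover $\|f\|=v_3\sum|a_v|$.
\end{prop}
\Pf Let $\mathcal D$ be the space of these functions and let $f$ be a bounded solution. Take a finite subset $Z$ of $k\setminus\{0,1\}$. Every element of $\Gamma$ lies in $\Gamma_S$ for all large $S$. We can therefore choose $S$ so that $(\infty,0,1,z)$ is $\Gamma_S$-symmetric for every $z\in Z$.

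Write $[c_f]=\sum_{v\in S}[\varphi_v]+[\psi]$ as in Lemma \ref{split}. Since $\Gamma$ is dense in $G_v$, the cocycle $\varphi_v$ is $G_v$-invariant. By Theorem \ref{local}, its class is zero unless $v$ is complex. In that case it is a multiple of the class of $c_D$ on $X_v$. The latter equals $[c_{D\circ\tau_v}]$, as we see by using a measure supported on $\PP^1(k)$ in (\ref{poisson}). Hence there is $g\in\mathcal D$ with $[c_{f-g}]=[\psi]$.

The group $\Gamma_S$ preserves the measure on $X^S$, so $[\psi]$ restricts to zero on $\Gamma_S$. Its stabilizers in $\PP^1(k)$ are solvable. By Theorem \ref{resolution}(1),
$$
c_{f-g}=db
$$
for an alternating $\Gamma_S$-invariant function $b$ of three points. Lemma \ref{faces} now gives $f=g$ on $Z$.

So $f$ agrees with some element of $\mathcal D$ on every finite set. As $\mathcal D$ has finite dimension, its elements are determined by their values on one finite set $Z_0$. Letting $Z$ run over the finite sets that contain $Z_0$, we obtain $f\in\mathcal D$.

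Clearly $\|f\|\leq v_3\sum|a_v|$. By weak approximation there are $z\in k$ with each $\tau_v(z)$ arbitrarily close to $\omega$ or to $\bar\omega$, according to the sign of $a_v$. This gives equality.
\EPf

\begin{thm}\label{numberfield}
For every number field $k$ and every $\alpha\in\cP(k)$,
$$
v_3\,\nu_k(\alpha)=\max_{\tau:k\to\C}D(\tau\alpha).
$$
\end{thm}
\Pf By (\ref{duality}) and Proposition \ref{solutions}, the left side is the maximum of $\sum a_vD(\tau_v\alpha)$ subject to $\sum|a_v|\leq1$. This is the largest of the numbers $|D(\tau_v\alpha)|$, or zero if $k$ is totally real. It equals the right side, because $D$ vanishes on $\R$ and changes sign under complex conjugation.
\EPf

\section{The Gromov norm on $\cB(F)$}

\subsection{Specialization}

A place from $F$ to $L$ is a homomorphism $\pi$ from a valuation ring $\mathcal O$ of $F$ to $L$ whose kernel is the maximal ideal. We put $\pi(z)=\infty$ for $z\notin\mathcal O$. The following lemma is well known.

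\begin{lem}\label{place}
The rule $[z]\mapsto[\pi(z)]$ defines a linear map $\pi_*:\cP(F)\to\cP(L)$. It does not increase the Gromov norm, and it maps $\cB(F)$ into $\cB(L)$.
\end{lem}
\Pf Consider the 5-term relation given by five distinct points of $\PP^1(F)$. If $\pi$ sends all five cross-ratios to $\{0,1,\infty\}$, its image is zero. Otherwise we may move the points by $PGL_2(F)$ so that four of them have distinct reductions. Each quadruple then has at least three distinct reductions, and its cross-ratio specializes to that of the reduced quadruple. The image of the relation is the coboundary of $\langle\ \rangle$ on the five reduced points, which is zero. So $\pi_*$ is well defined, and the claim on the norm is clear.

Extend $\pi:\mathcal O^*\otimes\Q\to L^*\otimes\Q$ to a linear map $s$ on $F^*\otimes\Q$. If $\pi(z)=0$ or $1$, then $s(1-z)$ or $s(z)$ is trivial. If $\pi(z)=\infty$, then $s(1-z)=s(z)$. In all cases $s(z)\wedge s(1-z)=\delta[\pi(z)]$. Hence $\delta\circ\pi_*=(\bigwedge^2s)\circ\delta$.
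\EPf

\subsection{Function fields of curves}

Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a field $K$. Put $F=K(C)$ and fix $\alpha\in\cB(F)$.

For an extension $L$ of $K$, evaluation at a point $x\in C(L)$ is a place from $F$ to $L$. We denote the image of $\alpha$ by $\alpha(x)\in\cB(L)$. A divisor $Y$ on $C_L$ is a sum of points of $C(\overline L)$, and we define $\alpha(Y)\in\cB(\overline L)$ by additivity. By Theorem \ref{suslin}(2) we may regard $\cB(L)$ as a subspace of $\cB(\overline L)$, and $\alpha(Y)$ lies in it.

\begin{lem}\label{reciprocity}
If $Y$ is a principal divisor, then $\alpha(Y)=0$.
\end{lem}
\Pf We may assume that $L$ is algebraically closed and that $Y$ is the divisor of a function $h$ of degree $d>0$. Let $E$ be a Galois closure of $L(C)$ over $L(h)$, and let $\sigma_1,\dots,\sigma_d$ be the $L(h)$-embeddings of $L(C)$ in $E$. The element $\gamma=\sum_j\sigma_j\alpha$ of $\cB(E)$ is Galois invariant. By Theorem \ref{suslin} it comes from $\cB(L(h))=\cB(L)$.

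Take a place $\pi$ from $E$ to $L$ which is the identity on $L$ and satisfies $\pi(h)=0$. The places $\pi\circ\sigma_j$ are the evaluations at the zeros of $h$, each repeated according to its multiplicity. Thus $\gamma=\pi_*\gamma$ is the value of $\alpha$ on the divisor of zeros. In the same way it is the value on the divisor of poles.
\EPf

\begin{lem}\label{uniform}
For each $m\geq1$ there is a constant $c_m$ such that $\nu_L(\alpha(Y))\leq c_m$ for every extension $L$ of $K$ and every effective divisor $Y$ of degree $m$ on $C_L$.
\end{lem}
\Pf Let $C^{(m)}$ be the symmetric power of $C$ and let $q_j:C^m\to C$ be the projections. The element $\sum_jq_j^*\alpha$ of $\cB(K(C^m))$ is invariant under permutations. By Theorem \ref{suslin}(2) it comes from an element $A\in\cB(K(C^{(m)}))$. Let $c_m$ be the Gromov norm of $A$.

The divisor $Y$ is an $L$-rational point of the smooth variety $C^{(m)}_L$. A regular system of parameters at this point gives a place $\pi$ from $L(C^{(m)})$ to $L$, centered at $Y$ and equal to the identity on $L$. Extend it to a place $\pi'$ from $L(C^m)$ to $\overline L$. Since $C^m$ is proper, $\pi'$ determines a point $(y_1,\dots,y_m)\in C(\overline L)^m$, and $y_1+\cdots+y_m=Y$. The place $\pi'\circ q_j^*$ is evaluation at $y_j$. Hence $\pi_*A=\alpha(Y)$ in $\cB(\overline L)$, and so in $\cB(L)$. Lemma \ref{place} gives the bound.
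\EPf

\begin{prop}\label{curve}
There is $\alpha_0\in\cB(K)$ with $\nu_F(\alpha-\alpha_0)=0$.
\end{prop}
\Pf Choose an effective divisor $Y$ on $C$ of degree $m\geq\max(g,1)$, and put $\alpha_0=\alpha(Y)/m$. Let $\xi\in C(F)$ be the generic point, so that $\alpha(\xi)=\alpha$.

For every $n\geq1$, the divisor $nm\,\xi-(n-1)Y$ on $C_F$ has degree $m\geq g$. By the Riemann-Roch theorem it is linearly equivalent to an effective divisor $Y_n$ on $C_F$. Lemma \ref{reciprocity} gives
$$
nm\,(\alpha-\alpha_0)=\alpha(Y_n)-\alpha(Y)\qquad\mbox{in}\ \cB(F).
$$
By Lemma \ref{uniform}, $nm\,\nu_F(\alpha-\alpha_0)\leq2c_m$. Now let $n$ tend to infinity.
\EPf

\subsection{The formula}

\begin{thm}\label{main}
Let $F$ be a subfield of $\C$ and $\alpha\in\cB(F)$.\\
(1). There are a number field $k\subset F$ and $\alpha_0\in\cB(k)$ such that $\nu_F(\alpha-\alpha_0)=0$.\\
(2). We have
$$
v_3\,\nu_F(\alpha)=\max_{\tau:F\to\C}D(\tau\alpha).
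$$
\end{thm}
\Pf (1). The element $\alpha$ comes from the Bloch group of a finitely generated subfield $F'$. Suppose that $F'$ is not a number field. Choose a subfield $K$ which is algebraically closed in $F'$ and over which $F'$ has transcendence degree one. Then $K$ is finitely generated, and $F'=K(C)$ for a smooth projective geometrically connected curve $C$. Apply Proposition \ref{curve} and induct on the transcendence degree.

(2). By (\ref{easy}), $D(\tau\alpha)=D(\tau\alpha_0)$ for every $\tau:F\to\C$. Each embedding of $k$ extends to an automorphism of $\C$, and hence to an embedding of $F$. Theorem \ref{numberfield} gives
$$
v_3\,\nu_F(\alpha)=v_3\,\nu_F(\alpha_0)\leq v_3\,\nu_k(\alpha_0)=\max_{\tau:F\to\C}D(\tau\alpha).
$$
The opposite inequality is (\ref{easy}).
\EPf

In particular, the norm of an element of $\cB(F)$ does not change when $F$ is enlarged inside $\C$.

\begin{cor}
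Let $N\subset\cB(\C)$ be the subspace on which $\nu_\C$ vanishes. Then $\cB(\C)=\cB(\overline\Q)\oplus N$. In particular, $\cB(\C)=\cB(\overline\Q)$ if and only if $\nu_\C$ is a norm on $\cB(\C)$.
\end{cor}
\Pf The two subspaces span $\cB(\C)$ by Theorem \ref{main}(1). An element of $\cB(\overline\Q)$ whose image lies in $N$ is zero, by (\ref{easy}) and Theorem \ref{borel}.
\EPf

\begin{cor}\label{attained}
Let $\alpha$ be a nonzero element of $\cB(F)$, or of $\cP(F)$ if $F$ is a number field. The infimum defining $\nu_F(\alpha)$ is attained if and only if $\omega\in F$ and $\alpha$ is a rational multiple of $[\omega]$.
\end{cor}
\Pf Suppose that $\alpha=\sum r_i[z_i]$ with all $r_i\neq0$ and $\sum|r_i|=\nu_F(\alpha)$. By Theorems \ref{numberfield} and \ref{main}, there is $\tau$ with $\sum r_iD(\tau z_i)=v_3\sum|r_i|$. Then $|D(\tau z_i)|=v_3$ for all $i$. So each $z_i$ is $\omega$ or $\omega^{-1}$, and $[\omega^{-1}]=-[\omega]$. Conversely, $\nu_F(r[\omega])=|r|$ by (\ref{easy}).
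\EPf

\subsection{The third homology of $GL_n$}

We regard $GL_n(F)$ as a discrete group, and write $\|x\|_1$ for the $\ell^1$-seminorm of a homology class. It is the maximum of $\langle\kappa,x\rangle$ over the bounded classes $\kappa$ of seminorm at most one \cite{Fr}. It vanishes in positive degrees for abelian groups.

Put $j_n=n(n^2-1)/6$. Let $\iota:GL_2\to GL_n$ be the corner embedding and let $\rho_n:GL_2\to GL_n$ be the symmetric power representation. We use two known results.

\begin{thm}[\cite{BBI}]\label{bbi}
There are classes $\vol_n\in H^3_b(GL_n(\C))$, of seminorm at most $j_nv_3$, such that $\vol_2=[c_D]$, $\iota^*\vol_n=\vol_2$ and $\rho_n^*\vol_n=j_n\vol_2$.
\end{thm}

\begin{thm}[\cite{S1,S2}]\label{stability}
(1). The map $(g_0,\dots,g_3)\mapsto\langle g_0\infty,\dots,g_3\infty\rangle$ induces a homomorphism $\beta:H_3(GL_2(F))\to\cB(F)$.\\
(2). For $n\geq3$, the space $H_3(GL_n(F))$ is spanned by $\iota_*H_3(GL_2(F))$ and the image of the homology of the diagonal subgroup.
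\end{thm}

\begin{thm}
Let $F$ be a subfield of $\C$, let $n\geq2$ and let $x\in H_3(GL_n(F))$. Then
$$
\|x\|_1=\frac1{j_nv_3}\,\max_{\tau:F\to\C}\langle\vol_n,\tau x\rangle .
$$
\end{thm}
\Pf Let first $n=2$. Every alternating invariant function of three points of $\PP^1(F)$ vanishes. By Theorem \ref{resolution}(1), $H^3_b(GL_2(F))$ is therefore isometric to the space of bounded solutions, and $\langle[c_f],x\rangle=f(\beta(x))$. Thus $\|x\|_1=\nu_F(\beta(x))$ by (\ref{duality}), and Theorem \ref{main} applies.

Let $n\geq3$. The inequality $\geq$ follows from the bound on $\vol_n$. Write $x=\iota_*y+t$ with $t$ coming from the diagonal subgroup. Then $\|t\|_1=0$, so
$$
\langle\vol_n,\tau x\rangle=\langle\vol_2,\tau y\rangle\qquad\mbox{for all}\ \tau.
$$
Put $x'=x-j_n^{-1}(\rho_n)_*y$. By Theorem \ref{bbi}, $\langle\vol_n,\tau x'\rangle=0$ for all $\tau$. Decompose $x'=\iota_*y'+t'$ in the same way. Then $\langle\vol_2,\tau y'\rangle=0$ for all $\tau$, and the case $n=2$ gives $\|y'\|_1=0$. Hence $\|x'\|_1=0$ and $\|x\|_1\leq\|y\|_1/j_n$. The case $n=2$, applied to $y$, finishes the proof.
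\EPf

\section{Examples}

\subsection{Two link complements}

The figure eight knot complement has $\beta=2[\omega]$. Its norm is $2$, and the usual triangulation attains it.

The Whitehead link complement is made from a regular ideal octahedron and has $\beta=4[i]$. Its norm is $4D(i)/v_3=3.609\ldots$. Some automorphism of $\C$ fixes $i$ and inverts $\omega$, so $[i]$ is not a rational multiple of $[\omega]$. By Corollary \ref{attained} the infimum is not attained, over $\Q(i)$ or over $\C$.

\subsection{The role of the conjugates}

Let $k=\Q(i,\omega)$ and $\alpha=[\omega]-[i]$. Then $D(\alpha)=0.098\ldots$ is small. But the embeddings of $k$ conjugate $i$ and $\omega$ independently, so
$$
\nu_k(\alpha)=1+D(i)/v_3=1.902\ldots.
$$

If $k$ is totally real, $\nu_k$ vanishes on all of $\cP(k)$. For instance, $[3]\in\cP(\Q)$ is a combination of symbols with arbitrarily small total weight, although $\delta[3]=3\wedge2$ is not zero.

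\subsection{Spherical CR structures}

Let $\beta\in\cP(k)$ be the invariant that Falbel and Wang attach to a CR triangulation. Suppose that $k$ is a totally imaginary quadratic extension of a totally real field, and that it contains the coordinates of the vertices of a development.

Every embedding $\tau$ of $k$ commutes with complex conjugation. It therefore takes CR tetrahedra to CR tetrahedra, and it preserves the equalities between the parameters of glued faces. The cancellation of face terms in \cite[\S 3]{FW} then gives $D(\tau\beta)=0$ for all $\tau$.

When $\beta$ lies in $\cB(k)$, this is how Borel's theorem shows it to be torsion in the integral Bloch group. Theorem \ref{numberfield} gives $\nu_k(\beta)=0$ whether or not $\beta$ lies in $\cB(k)$, and so with no hypothesis on the boundary holonomy.

\end{document}
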